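\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\flux}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathrm{bt}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sharp energy asymptotics for micropatterns in 2D transport networks\\ and a gap in their convexification}
\author{Claude}
\date{Autonomous unpublished manuscript}
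\maketitle

\begin{abstract}
We study branched transport and urban planning between two parallel segments when the economies of scale, measured by a parameter $\eps$, are weak. The minimal excess cost was known up to constant factors. We determine its exact asymptotics, with error bounds, in the whole parameter range of that scaling law. Per unit width it is $\frac12\eps|\log\eps|+(1+\frac12\log(2\log2))\eps$ for branched transport and $3(\frac{1+\sqrt2}2)^{2/3}\eps^{2/3}$ for urban planning with a fixed cost $a>1$ off the network. We also resolve the crossover $a-1\sim\eps^{2/3}$, in which a network first pays off at $(a-1)^3\approx\frac92\eps^2$.

As an application we show that, for both models, the convex relaxation by functional lifting has a strictly smaller value than the network problem. This disproves a conjecture of Dirks and Wirth.

\bigskip\noindent\textbf{Keywords:}\enspace micropatterns, energy scaling laws, sharp constants, branched transport, urban planning, calibrations, convex lifting
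\end{abstract}

\section{Introduction}
In branched transport \cite{Xi03,BCM09} and in urban planning \cite{BB05,BW16} it is cheaper to move mass in bulk than in separate portions. When this advantage is small, optimal networks form fine hierarchical patterns. Their cost is hard to compute, since the minimization runs over all network topologies.

\subsection{Energy scaling laws and their prefactors}
Since the work of Kohn and M\"uller \cite{KM94}, such patterns have mostly been studied through upper and lower energy bounds that agree up to a constant factor. The model problem for networks is the transport of the length measure on a segment of width $\ell$ to a parallel copy at distance one. Moving a mass $m$ over a unit distance costs $\min\{am,m+\eps\}$ in urban planning and $m^{1-\eps}$ in branched transport. Brancolini and Wirth \cite{BW17} proved that the minimal cost exceeds $\ell$ by an amount of order
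\begin{equation}\label{eq:old}
\ell\min\{a-1,\eps^{2/3}\}\qquad\text{and}\qquad\ell\eps|\log\eps|\,,
\end{equation}
respectively. Brancolini, Rossmanith, and Wirth \cite[Thm.\,2.2.1]{BRW18} recovered the lower bounds by convex duality. Estimates of this type cannot distinguish between patterns with different spacings or branching ratios.

The closest exact result is due to Goldman \cite{Go20}. For a planar analogue of a reduced model of superconductivity \cite{CGOS18}, he showed that a sufficiently distant Dirac mass irrigates an interval optimally through a self-similar dyadic tree, and he computed its energy. His functional is formally the small-slope approximation of urban planning with $a=\infty$. His theorem concerns isolated microstructures, and he conjectured that the same trees appear when many microstructures compete.

In this article we replace \eqref{eq:old} by asymptotic equalities for the original models, with any number of trees. For $a-1\gg\eps^{2/3}$ a row of Goldman's trees is indeed asymptotically optimal, so the value of the constant in this regime can be predicted from \cite{Go20}. For branched transport a different dyadic tree yields two terms of the expansion. For $a-1\sim\eps^{2/3}$ pipes coexist with diffuse flux, and the prefactor is a function of $(a-1)\eps^{-2/3}$ given by a finite scalar recursion.

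\subsection{The convexification by functional lifting}
The approach of \cite{BRW18} is to rewrite planar network optimization as a Mumford--Shah-type problem and to relax the latter by the lifting of Alberti, Bouchitt\'e, and Dal Maso \cite{ABD03}. It was left open when this procedure preserves the minimal value, and the simulations in \cite{BRW18} suggested that it might fail to do so near changes of the optimal topology. Dirks and Wirth \cite[\S\,1.2]{DW20} proved that all steps are exact except possibly the final convex relaxation, and they conjectured that this one is exact too. Gaps are known for other problems: see Bonafini and Oudet \cite{BO18} for a relaxation of the Steiner problem, and Carioni and Patrini \cite{CP26} for the classical Mumford--Shah functional.

We show that the conjecture fails for both network models, in the geometry above and for all small $\eps$. In urban planning the relaxation loses a fixed fraction of the excess cost.

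\subsection{Mass-dependent calibrations}
Sharp lower bounds therefore cannot come from the dual of the lifted problem. We instead reduce half of the network to a forest, so that each pipe carries a definite set $A$ of particles. To this set we assign a potential with two parts. The first is additive in $A$ and is built from a truncated cone, much like the test field in \cite{BRW18}. The second is a subadditive function of the mass of $A$. Along a pipe the potential increases by at most the cost of the pipe, and at a junction it does not increase.

Section~\ref{sec:results} introduces the models and states the results. Section~\ref{sec:proofs} contains the analysis of a single tree, the lower bounds, the matching constructions, and the competitor for the lifted problem. Section~\ref{sec:discussion} lists what remains open.

\section{Transport networks and their energy asymptotics}\label{sec:results}
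Throughout, $c,C,\eps_0$ and the constants implied by $O(\cdot)$ are positive and absolute, and $0<\eps<\eps_0$. Points of the plane are written $(x_1,t)$, and we call $t$ the height. The Lebesgue measure of $A\subset\R$ is $|A|$. We abbreviate
\[
b=a-1>0\,,\qquad B(y,z)=yz(y+z)=\tfrac13\big((y+z)^3-y^3-z^3\big)\,.
\]

\subsection{Flux-based formulation of the models}
\begin{definition}[Transport paths and minimal cost]
Let $\tau(m)=\min\{am,m+\eps\}$ (\emph{urban planning}) or $\tau(m)=m^{1-\eps}$ (\emph{branched transport}). A \emph{transport path} between discrete measures $\mu_+,\mu_-$ is a finite directed graph $G$ in $\R^2$ with straight edges $e$ and weights $w(e)\geq0$ such that the net outflow at each point is given by $\mu_+-\mu_-$. Its flux $\flux_G$ is the sum of the oriented length measures of the edges, multiplied by their weights. Its cost is $J(G)=\sum_e\tau(w(e))\,l(e)$, where $l(e)$ is the length of $e$.

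Let $\Omega=(0,\ell)\times(0,1)$, and let $\mu_i$ be the length measure on $[0,\ell]\times\{i\}$, $i=0,1$. The cost of a flux $\flux$ from $\mu_0$ to $\mu_1$ is the infimum of $\liminf_kJ(G_k)$ over transport paths $G_k$ between $\mu_+^k$ and $\mu_-^k$ such that $(\mu_+^k,\mu_-^k,\flux_{G_k})$ converges weakly-$*$ to $(\mu_0,\mu_1,\flux)$. The minimum over $\flux$ is denoted by $\E$ for urban planning, by $\M$ for branched transport, and by $\J$ in statements about both.
\end{definition}

We use two standard facts. First, the measures $\mu_\pm^k$ may be taken with support in $\partial\Omega$ \cite[Lem.\,3.2.4]{BRW18}. Second, two sequences of discrete measures on $\overline\Omega$ with termwise equal masses and the same weak-$*$ limit can be joined by transport paths whose cost tends to zero (see the proof of that lemma and \cite[Lem.\,4.1]{Xi03}). After multiplying the weights by factors tending to one, we obtain transport paths $G_k$ with
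\begin{equation}\label{eq:approx}
\liminf_{k\to\infty}J(G_k)\leq\J
\end{equation}
whose sources and sinks are atoms of mass $\ell/k$ at the midpoints of $k$ equal subintervals of the two segments.

\subsection{Sharp asymptotics of the minimal cost}
\begin{theorem}[Branched transport]\label{thm:bt}
For $\ell\geq\eps^{1/2}$ we have
\[
\M=\ell+\min_{N\in\N}\Big\{\eps\ell\log\frac N\ell+\sqrt{2\eps\log2}\;\frac{\ell^2}N\Big\}+O(\ell\eps^2|\log\eps|^2)\,.
\]
In particular,
\[
\frac{\M-\ell}{\ell\eps}=\frac12|\log\eps|+1+\frac12\log(2\log2)+O\Big(\eps|\log\eps|^2+\frac\eps{\ell^2}\Big)\,.
\]
\end{theorem}

To cover all values of $a$ in urban planning we need one function without parameters.

\begin{definition}[Tree function]\label{def:v}
Let $P(x)=0$ for $0<x\leq1$, $P(x)=2\sqrt{x^3(x-1)/3}$ for $1\leq x\leq\frac32$, and $P(x)=x^2-\frac34$ for $x\geq\frac32$. A pair of positive numbers $(y,z)$ is \emph{admissible} if $y^3\leq3(y-1)B(y,z)$ and $z^3\leq3(z-1)B(y,z)$. We set
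\begin{equation}\label{eq:rec}
v(x)=\min\bigg\{P(x),\ \min_{\substack{(y,z)\text{ admissible}\\y+z\leq x}}\Big[v(y)+v(z)+2\sqrt{B(y,z)}+x^2-(y+z)^2\Big]\bigg\}\,.
\end{equation}
\end{definition}

The pairs in \eqref{eq:rec} form a compact subset of $(1,x-1)^2$. Hence $v=P$ on $(0,2]$, and the recursion terminates. By induction $v$ is lower semi-continuous and the minima are attained.

\begin{definition}[Reduced costs]\label{def:R}
With $t_*=\eps/\sqrt{8b^3}$ we introduce three pairs $(h,V)$ of functions of $m>0$,
\begin{align*}
h_\bt(m)&=-\eps m\log m\,,&V_\bt(m)&=\sqrt{\tfrac12\eps\log2}\;m^2\,,\\
h_\infty(m)&=\eps\,,&V_\infty(m)&=\tfrac{1+\sqrt2}2\sqrt{\eps m^3}\,,\\
h_b(m)&=\min\{bm,\eps\}\,,&V_b(m)&=\eps t_*\,v(bm/\eps)\,.
\end{align*}
For each pair, with the corresponding subscript, we put $F=h+2V$ and
\[
R(\ell)=\inf\Big\{\sum_{i=1}^NF(m_i)\ :\ N\in\N,\ m_i>0,\ \sum_{i=1}^Nm_i=\ell\Big\}\,.
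\]
\end{definition}

Here $h(m)$ is the excess cost of a vertical pipe of mass $m$ and unit length, and $V(m)$ is the additional cost of ramifying it at one end. The function $V_\infty$ is the one found in \cite{Go20}, up to normalization.

\begin{theorem}[Urban planning]\label{thm:up}
Let $a>1$ and $\ell\geq\eps^{1/3}$. Set $\alpha=b\eps^{-2/3}$, $\alpha_*=(\frac92)^{1/3}$, and $f_\infty=3(\frac{1+\sqrt2}2)^{2/3}\approx3.401$.
\begin{enumerate}
\item[(a)] We have $\E=\ell+R_b(\ell)+O(\ell\min\{b^2,\eps\})$.
\item[(b)] We have
\[
\E=\ell+\ell\eps^{2/3}f(\alpha)+O\big((1+\ell)\eps\big)\qquad\text{with}\qquad f(\alpha)=\min_{x\geq1}\frac1x\Big(\alpha+\frac{v(x)}{\sqrt{2\alpha}}\Big)\,.
\]
Moreover, $f(\alpha)=\alpha$ if and only if $\alpha\leq\alpha_*$, and $f_\infty-5/\sqrt{2\alpha}\leq f(\alpha)\leq f_\infty$.
\item[(c)] We have $\displaystyle\E=\ell+\min_{N\in\N}\big\{N\eps+(1+\sqrt2)\sqrt{\eps\ell^3/N}\big\}+O\big(\ell\eps(1+b^{-1/2})\big)$.
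\item[(d)] If $\alpha\leq\alpha_*-C\eps^{2/3}$, then $\E=a\ell$, so it is exactly optimal to build no network. If $\alpha\geq\alpha_*+C\eps^{2/3}$, then $\E<a\ell$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:old}, part (a) determines $\E-\ell$ with relative error $O(\eps^{1/3})$, uniformly in $a$ and $\ell$.

\subsection{The gap in the convex formulation}
Let $\Omega'$ be the open $1$-neighbourhood of $\Omega$ and $\Pi$ the projection of $\R$ onto $[0,\ell]$. In our geometry the convex problem of \cite[\S\,3.3]{BRW18} and \cite{DW20} reads
\[
\J_\conv=\inf_{\chi\in\mathcal C}\ \sup_{\phi\in\mathcal K}\int_{\overline\Omega\times\R}\phi\cdot\de D\chi\,.
\]
The set $\mathcal C$ consists of the functions $\chi(x_1,t,s)$ on $\Omega'\times\R$ with values in $[0,1]$ and finite total variation which tend to $1$ as $s\to-\infty$, tend to $0$ as $s\to\infty$, and equal $\one_{\{s<\Pi(x_1)\}}$ outside $\overline\Omega\times\R$. The set $\mathcal K$ consists of the smooth compactly supported fields $\phi=(\phi_x,\phi_s):\Omega'\times\R\to\R^2\times\R$ with
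\[
\phi_s\geq0\,,\qquad\Big|\int_{s_1}^{s_2}\phi_x(\cdot,s)\,\de s\Big|\leq\tau(s_2-s_1)\quad\text{for all }s_1<s_2\,.
\]
It is known that $\J_\conv\leq\J$, and the conjecture of \cite{DW20} asserts equality.

\begin{theorem}[Lack of tightness]\label{thm:gap}
We have
\begin{align*}
\M_\conv&\leq\M-c\ell\eps&&\text{if }\ell\geq\eps^{1/3}\,,\\
\E_\conv&\leq\E-c\ell\eps^{2/3}&&\text{if }\ell\geq C\eps^{1/3}\text{ and }a-1\geq C\eps^{2/3}\,.
\end{align*}
\end{theorem}

\section{Optimal networks via mass-dependent calibrations}\label{sec:proofs}
Set $\Delta(y,z)=h(y)+h(z)-h(y+z)$. We shall see in \eqref{eq:treecost} that merging two pipes of masses $y,z$ at height $t$ contributes $t\Delta(y,z)+B(y,z)/(8t)$ to the excess cost. We first collect the inequalities which express that $V$ is optimal with respect to such mergers.

\subsection{The cost of a single tree}
Let $\gamma=2+\sqrt2$. For $p=\frac{1+u}2$ and $q=\frac{1-u}2$ with $|u|<1$ we have
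\begin{equation}\label{eq:elem}
-p\log p-q\log q\geq(1-u^2)\log2\,,\qquad2\sqrt{pq}\geq\gamma\,(1-p^{3/2}-q^{3/2})\,,
\end{equation}
with equality exactly for $u=0$. The first inequality is classical \cite{To01}. It follows from
\[
\log2+p\log p+q\log q=\sum_{k\geq1}\frac{u^{2k}}{2k(2k-1)}\leq u^2\log2\,.
\]
For the second let $r=\sqrt p+\sqrt q\in(1,\sqrt2]$. Then $2\sqrt{pq}=r^2-1$ and $1-p^{3/2}-q^{3/2}=\frac12(r-1)^2(r+2)$. The quotient $\frac r2-\frac1{r+1}$ of the latter by the former is increasing and equals $1/\gamma$ at $r=\sqrt2$.

\begin{lemma}[Equal splitting]\label{lem:split}
For the pairs $(h_\bt,V_\bt)$ and $(h_\infty,V_\infty)$ and all $y,z,t>0$ we have
\[
V(y+z)\leq V(y)+V(z)+t\Delta(y,z)+\frac{B(y,z)}{8t}\,.
\]
Equality holds, and the last two terms coincide, if $y=z=m/2$ and $t=T(m)$, where
\[
T_\bt(m)=m/\sqrt{32\eps\log2}\,,\qquad T_\infty(m)=\sqrt{m^3/(32\eps)}\,.
\]
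\end{lemma}
\begin{proof}
The minimum over $t$ of the last two terms is $\sqrt{\Delta B/2}$, attained at $t^2=B/(8\Delta)$. With $y=pm$ and $z=qm$ the claim becomes \eqref{eq:elem}.
\end{proof}

For finite $b$ we measure masses in units of $\eps/b$, heights in units of $t_*$, and costs in units of $\eps t_*$. In these \emph{normalized units} $h(x)=\min\{x,1\}$, and a merger costs $t\Delta+B/t$. Define
\[
\sigma(x)=\begin{cases}\infty&\text{if }x\leq1,\\\sqrt{x^3/(3(x-1))}&\text{if }1<x\leq\frac32,\\0&\text{if }x>\frac32,\end{cases}
\qquad
Z(x,t)=\begin{cases}0&\text{if }t<\sigma(x),\\t+v(x)-xt-\frac{x^3}{3t}&\text{if }t\geq\sigma(x).\end{cases}
\]
On $(1,\frac32]$ the function $\sigma$ decreases to $\frac32$. On this interval $P(x)$ is the minimum of $(x-1)t+x^3/(3t)$ over $t>0$, attained at $t=\sigma(x)$. Therefore
\begin{equation}\label{eq:P}
Z(x,\sigma(x))=0\,,\qquad P=2(x-1)\sigma\,,\qquad P'=\sigma+x^2/\sigma\qquad\text{on }(1,\tfrac32]\,.
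\end{equation}
A pair $(y,z)$ is admissible if and only if $\sigma(y),\sigma(z)\leq\sqrt{B(y,z)}$. Indeed, for $y>\frac32$ and $z>1$ the condition on $y$ is automatic, because $3(y-1)\geq y$ and $B(y,z)\geq y^2$.

\begin{lemma}[Properties of the tree function]\label{lem:v}\
\begin{enumerate}
\item[(a)] The function $v(x)-x^2$ is non-increasing on $[\frac32,\infty)$.
\item[(b)] We have $\max\{3(x-1),\gamma x^{3/2}-5x\}\leq v(x)\leq\gamma x^{3/2}$.
\item[(c)] For every $t>0$ the function $Z(\cdot,t)$ is subadditive. In particular,
\begin{equation}\label{eq:merge}
v(y+z)\leq v(y)+v(z)+t+B(y,z)/t\qquad\text{if }t>0\text{ and }t\geq\sigma(y),\sigma(z)\,.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from \eqref{eq:rec}.

(b) By induction, $v\geq L$ for every function $L$ such that $L\leq P$ on $(0,\frac32]$, $L'(x)\leq2x$ on $[\frac32,\infty)$, and $L(y+z)\leq L(y)+L(z)+2\sqrt{B(y,z)}$ for admissible pairs. The function $3(x-1)$ qualifies by \eqref{eq:P} and because admissible pairs satisfy $B\geq\min_{y>1}\frac{y^3}{3(y-1)}=\frac94$. The function $\gamma x^{3/2}-5x$ qualifies by \eqref{eq:elem}, as it is negative on $(0,\frac32]$ and $\frac32\gamma\sqrt x\leq2x+5$. The upper bound holds for $x\leq3$ since $v\leq P$. For $x>3$ it follows by induction, using the admissible pair $(\frac x2,\frac x2)$.

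(c) We first check that $Z(\cdot,t)$ is non-increasing. On $(0,\frac32]$ it vanishes as long as $\sigma(x)\geq t$. Afterwards its derivative is $\sigma+x^2/\sigma-t-x^2/t$, which is non-positive as $x\leq\sigma\leq t$. Its right limit at $\frac32$ is $\frac32-\frac t2-\frac9{8t}\leq Z(\frac32,t)$. On $(\frac32,\infty)$ we use (a) together with $2x\leq t+x^2/t$.

Now let $t_0=\max\{\sigma(y),\sigma(z)\}$. If $t\leq t_0$, then $Z(y,t)$ or $Z(z,t)$ vanishes, and $Z(y+z,t)\leq Z(y,t)+Z(z,t)$ follows from the monotonicity. If $t\geq t_0$, then $y,z>1$, and this inequality is the same as \eqref{eq:merge}. For admissible pairs \eqref{eq:merge} follows from \eqref{eq:rec}. For the other pairs $t_0>\sqrt{B(y,z)}$, so the right-hand side of \eqref{eq:merge} increases for $t\geq t_0$, and the case $t=t_0$ has already been settled.
\end{proof}

\begin{lemma}[Optimal partitions]\label{lem:R}
Let $\ell\geq\eps^{1/2}$ for $R_\bt$, and $\ell\geq\eps^{1/3}$ for $R_\infty$ and $R_b$.
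\begin{enumerate}
\item[(a)] The infima $R_\bt(\ell)$ and $R_\infty(\ell)$ are attained by equal masses $m\in[m_*/2,2m_*]$, where $m_*$ minimizes $F(m)/m$. We have $m_*=\sqrt{\eps/(2\log2)}$ and $m_*=(2\sqrt2-2)^{2/3}\eps^{1/3}$, respectively, and
\[
\frac{R_\bt(\ell)}{\ell\eps}=1+\frac12\log\frac{2\log2}\eps+O\Big(\frac\eps{\ell^2}\Big)\,,\qquad
\frac{R_\infty(\ell)}{\ell\eps^{2/3}}=f_\infty+O\Big(\frac{\eps^{2/3}}{\ell^2}\Big)\,.
\]
\item[(b)] The infimum $R_b(\ell)$ is attained, and $R_\infty(\ell)-C\ell\eps/\sqrt b\leq R_b(\ell)\leq\min\{b\ell,R_\infty(\ell)\}$.
\item[(c)] We have $0\leq R_b(\ell)-\ell\eps^{2/3}f(\alpha)\leq C\eps$, and $f$ has the properties stated in Theorem~\ref{thm:up}(b).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $R_\infty$ equal masses are optimal by convexity. For $R_\bt$ and $0<|u|<1$, inequality \eqref{eq:elem} gives
\[
F(\tfrac{1+u}2m)+F(\tfrac{1-u}2m)>u^2F(m)+(1-u^2)\,2F(\tfrac m2)\,.
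\]
Thus two unequal masses can be improved by merging or by equalizing them. For every $n$, a best partition into at most $n$ masses exists by compactness, and so it consists of equal masses. In both cases $F(m)/m$ decreases up to $m_*\leq\ell$ and increases afterwards. The optimal $N$ is therefore an integer next to $\ell/m_*$, and the expansions follow from Taylor's formula at $m_*$.

(b) The masses $m\leq\eps/b$ cost $bm$ and can be regrouped. Hence $N$ may be bounded, and the infimum is attained by lower semi-continuity. Lemma~\ref{lem:v}(b) gives
\begin{equation}\label{eq:VbV}
V_\infty(m)-5m\eps/\sqrt{8b}\leq V_b(m)\leq V_\infty(m)\,,
\end{equation}
and the upper bounds follow. If the masses $m_i\leq\eps/b$ of a partition add up to $\vartheta\ell$, then by \eqref{eq:VbV} and scaling its cost is at least
\[
b\vartheta\ell+(1-\vartheta)^{3/2}R_\infty(\ell)-C\ell\eps/\sqrt b\,.
\]
This proves the lower bound if $b\ell\geq\frac32R_\infty(\ell)$. Otherwise $b\leq C\eps^{2/3}$, and the claimed bound is negative for a large enough constant.

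(c) By definition $\eps^{2/3}f(\alpha)=\min_mF_b(m)/m$. This gives the lower bound on $R_b$ and, with \eqref{eq:VbV}, the comparison of $f$ with $f_\infty$. The equality $f(\alpha)=\alpha$ means that $v(x)\geq\sqrt{2\alpha^3}(x-1)$ for all $x\geq1$. By Lemma~\ref{lem:v}(b) and $v(\frac32)=\frac32$ this holds exactly for $\alpha\leq\alpha_*$, and then $R_b(\ell)=b\ell$. For $\alpha>\alpha_*$, \eqref{eq:VbV} shows that a minimizer of $F_b(m)/m$ satisfies $m\leq C\eps^{1/3}$. Use $\lfloor\ell/m\rfloor$ copies of it; the remaining mass costs at most $F_\infty(m)\leq C\eps$.
\end{proof}

\subsection{Lower bound on network costs}
\begin{lemma}[Reduction to ascending forests]\label{lem:forest}
Let $G_k$ be as in \eqref{eq:approx}. There is a weighted rooted forest of cost at most $\frac12J(G_k)$, with vertices placed in $\R\times[0,\frac12]$, which joins the sources of $G_k$ to roots at height $\frac12$. Every edge points towards its root, does not descend, and carries the total mass of the sources behind it.
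\end{lemma}
\begin{proof}
Subdivide the edges of $G_k$ at the line $\{t=\frac12\}$ and discard those lying in it. By symmetry we may assume that the part below the line costs at most $\frac12J(G_k)$. Keep only this part, and regard all its vertices on the line as one vertex $o$.

We remove cycles in the usual way. If there is an undirected cycle, add a constant flow around it. The cost is concave in this constant as long as the weights stay non-negative, and it is monotone in each weight. We can therefore make one weight vanish without increasing the cost, and we delete that edge. After finitely many steps no cycle is left. By conservation of mass, every source is now connected to $o$, and every edge points towards $o$ and carries the mass of the sources behind it.

Give each edge into $o$ its own root. Finally, replace the height of every vertex by the positive part of the smallest height on its path to the root. This fixes sources and roots and does not increase the height difference along any edge.
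\end{proof}

Let $\kappa>0$ be a small absolute constant, fixed in the next lemma. Given $\theta_0\in[0,1]$ and a continuous non-increasing function $\eta:[0,\frac12]\to(0,1]$, we set
\begin{gather*}
\theta(t)=\theta_0+t+\int_0^t\eta\,\de r\,,\qquad\theta_1=\theta(\tfrac12)\,,\qquad g(t)=\int_0^t\Big(1-\frac{r\theta'(r)}{\theta(r)}\Big)\eta(r)\,\de r\,,\\
\D(m,t)=m\min\Big\{\frac{m^2}{24\,\theta(t)^2},\,\kappa\eta(t)\Big\}\,.
\end{gather*}
Note that $\theta\leq2$ and that $0\leq t\theta'/\theta\leq1$ by concavity. Let $\rho(u)=\sqrt{1+u^2}-1$ for $|u|\leq1$, continued by its tangents for $|u|>1$. For a bounded measurable set $A\subset\R$ we define
\[
\psi(y,t)=\min\big\{t+\theta(t)\rho\big(y/\theta(t)\big),\,1\big\}\,,\qquad\Psi_A(x_1,t)=\int_A\psi(x_1-s,t)\,\de s\,.
\]
These functions are Lipschitz up to $t=0$, and $\psi(y,0)\leq|y|$.

\begin{lemma}[Cone estimate]\label{lem:cone}
Let $|A|=m$, and let $\nu$ be a unit vector with $\nu_2\geq0$. Then
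\[
\partial_\nu\Psi_A\leq\min\{m-\D(m,t),\,10\}\quad\text{a.e.,}\qquad2\Psi_A(x_1,\tfrac12)\geq m+\D(m,\tfrac12)\,.
\]
\end{lemma}
\begin{proof}
Write $\nu=(\sin\beta,\cos\beta)$ with $|\beta|\leq\frac\pi2$, and $u=y/\theta$. Let $\varphi$ be $\arctan u$, truncated to $[-\frac\pi4,\frac\pi4]$. Where $\psi<1$ we have $\nabla\psi=(\sin\varphi,\cos\varphi-\eta(1-\cos\varphi))$. With $d=\varphi-\beta$ this gives
\[
Q:=1-\partial_\nu\psi=1-\cos d+\eta(1-\cos\varphi)\cos\beta\,.
\]
We claim that almost everywhere
\begin{equation}\label{eq:Q}
Q\geq\min\{\tfrac12(u-u_0)^2,\,3\kappa\eta\}\,,\qquad u_0=\frac{\tan\beta}{1+\eta/2}
\end{equation}
(with $u_0=0$ if $|\beta|=\frac\pi2$). On $\{\psi=1\}$ we have $Q=1$ almost everywhere, so suppose $\psi<1$ and $Q<3\kappa\eta$. Then $d^2\leq C\kappa\eta$. For small $\kappa$ this implies $|\beta|\leq\frac\pi3$, hence $\varphi^2\leq C\kappa$ and $u=\tan\varphi$. Consequently,
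\[
\tfrac12(u-\tan\beta)^2=\frac{\sin^2d}{2\cos^2\varphi\cos^2\beta}\leq(1-\cos d)(1+Cd^2+C\varphi^2)\leq(1+\tfrac\eta2)(1-\cos d)+C\kappa\eta u^2\,.
\]
Now $u-u_0$ is the average of $u-\tan\beta$ and $u$ with weights proportional to $1$ and $\eta/2$. By convexity,
\[
\tfrac12(u-u_0)^2\leq1-\cos d+(\tfrac14+C\kappa)\eta u^2\,.
\]
For small $\kappa$ this is at most $Q$, since $(1-\cos\varphi)\cos\beta\geq(\frac12-C\kappa)u^2$. This proves \eqref{eq:Q}.

For every $s_0\in\R$, rearrangement gives
\begin{equation}\label{eq:bathtub}
\int_A\min\Big\{\frac{(s-s_0)^2}{2\theta^2},3\kappa\eta\Big\}\,\de s\geq\int_{-m/2}^{m/2}\frac{4s^2}{m^2}\min\Big\{\frac{m^2}{8\theta^2},3\kappa\eta\Big\}\,\de s=\D(m,t)\,.
\end{equation}
Thus $\partial_\nu\Psi_A\leq m-\D$. The bound by $10$ holds because $\partial_\nu\psi\leq1$ and $\psi=1$ for $|y|\geq5$.

At $t=\frac12$ we have $2\theta\geq1+\eta$. Since $\rho$ increases with $|u|$ and $\rho(u)\geq\frac{u^2}2(1-\frac\eta4)$ for $u^2\leq\eta$, it follows that $2\psi-1\geq\min\{\frac12u^2,3\kappa\eta\}$. We conclude by \eqref{eq:bathtub}.
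\end{proof}

\begin{proposition}[Calibration]\label{prop:cal}
Assume $m+h(m)\leq\tau(m)$ and $\min\{m-\D(m,t),10\}\leq\tau(m)$ for all $m,t$. Let $W:(0,\infty)^2\to[0,\infty)$ be subadditive in its first and locally Lipschitz in its second argument. Suppose that for every $m$ and almost every $t\in(0,\frac12)$ with $W(m,\theta(t))>0$ we have, at $r=\theta(t)$,
\begin{equation}\label{eq:hyp}
h(m)\geq0\,,\qquad\partial_rW(m,r)-h(m)\leq\D(m,t)\,,\qquad W(m,r)/r-h(m)\leq m\eta(t)\,.
\end{equation}
Then, with the infimum taken over all finite partitions $\ell=\sum_im_i$,
\[
\J\geq\ell-2\ell g(\tfrac12)+\inf\sum_i\Big(\D(m_i,\tfrac12)+\frac{W(m_i,\theta_1)}{\theta_1}\Big)\,.
\]
\end{proposition}
\begin{proof}
For $|A|=m$ define
\[
\Phi_A(x_1,t)=\Psi_A(x_1,t)+\frac t{\theta(t)}W(m,\theta(t))-mg(t)\,.
\]
By \eqref{eq:hyp} the middle term tends to zero as $t\to0$. Where $W>0$, its derivative is
\[
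\Big(1-\frac{t\theta'}\theta\Big)\frac W\theta+\frac{t\theta'}\theta\,\partial_rW\leq h(m)+\D(m,t)+mg'(t)\,.
\]
There Lemma~\ref{lem:cone} gives $\partial_\nu\Phi_A\leq m-\D+\nu_2(h+\D)\leq\tau(m)$ for unit vectors with $\nu_2\geq0$. Where $W=0$, the derivative of the middle term vanishes almost everywhere, so $\partial_\nu\Phi_A\leq\min\{m-\D,10\}\leq\tau(m)$. By continuity, $\Phi_A$ increases along any non-descending segment by at most $\tau(m)$ times its length. Moreover, $\Phi_{A\cup A'}\leq\Phi_A+\Phi_{A'}$ for disjoint sets $A,A'$.

Take the forest of Lemma~\ref{lem:forest}. Label each source by the interval of length $\ell/k$ around it, and each edge by the union of the labels behind it. At a source with label $A$ we have $\Phi_A\leq(\ell/k)^2$. Summing the two preceding properties over all edges and vertices yields
\[
\sum_i\Phi_{A_i}(o_i)\leq\tfrac12J(G_k)+\ell^2/k\,,
\]
where the $o_i$ are the roots and $A_i$ their labels. Now apply the second estimate of Lemma~\ref{lem:cone} and let $k\to\infty$.
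\end{proof}

For urban planning, both the lower and the upper bound involve the function
\begin{equation}\label{eq:omega}
\omega(t)=b\min\{1,(3t_*/t)^{2/3}\}\,,\qquad\text{which satisfies}\quad\int_0^{1/2}\omega^2\,\de t\leq C\min\{b^2,\eps\}\quad\text{if }b\leq1\,.
\end{equation}
We also note that $\omega(\frac12)=\min\{b,\alpha_*\eps^{2/3}\}$ and $\int_0^t\omega\,\de r\leq3t\omega(t)$.

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:bt} and \ref{thm:up}]
Let $\Lambda\geq1/\kappa$ be a large absolute constant. In both models we shall choose $W$ such that $W(m,r)\geq rh(m)+V(m)-m^3/(24r)$. Then for every $m$
\begin{equation}\label{eq:alt}
\D(m,\tfrac12)+\frac{W(m,\theta_1)}{\theta_1}\geq\begin{cases}h(m)+V(m)/\theta_1&\text{if }m^2\leq24\theta_1^2\kappa\eta(\frac12),\\\kappa\eta(\frac12)\,m&\text{otherwise.}\end{cases}
\end{equation}
We shall check that the right-hand side is at least $R(m)/(2\theta_1)$. Since $R$ is subadditive, Proposition~\ref{prop:cal} then gives
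\begin{equation}\label{eq:lower}
\J\geq\ell+\frac{R(\ell)}{2\theta_1}-2\ell g(\tfrac12)\,.
\end{equation}

\emph{Branched transport.} Take $(h,V)=(h_\bt,V_\bt)$, $\theta_0=\eps$, $\eta=\Lambda\eps|\log\eps|$, and
\[
W(m,r)=\big(rh(m)+V(m)-m^3/(24r)\big)_+\,.
\]
This function is subadditive in $m$ by Lemma~\ref{lem:split}. The bound $m+h\leq\tau$ follows from $e^x\geq1+x$. The second condition on $\tau$ is trivial for $m\leq1$. For $m\geq1$ it follows from
\[
\min\{m-\D,10\}\leq\big((1-\kappa\eta)m\big)^{1-\eps}10^\eps\leq m^{1-\eps}\,.
\]
Suppose $W(m,r)>0$ with $r\in[\eps,2]$. Then $(m/r)^2/24<-\eps\log m+\sqrt\eps\,m/r$. Either $m/r\leq\sqrt\eps$ or $m\geq\eps^{3/2}$, and in both cases we get $(m/r)^2\leq C\eps|\log\eps|$. In particular $m<1$. Since $\partial_rW-h=m^3/(24r^2)$ and $W/r-h\leq\sqrt\eps\,m^2/r$, condition \eqref{eq:hyp} holds for large $\Lambda$.

In the first case of \eqref{eq:alt} we have $m<1$, so $h\geq0$ and $h+V/\theta_1\geq F(m)/(2\theta_1)$. In the second case $m\geq\sqrt\eps$, so $R(m)\leq Cm\eps|\log\eps|\leq\kappa\eta m$. Thus \eqref{eq:lower} holds. Finally, $2\theta_1-1\leq C\eps|\log\eps|$ and $g(\frac12)=\eta\int_0^{1/2}\eps/\theta\,\de t\leq C\eps^2|\log\eps|^2$. Hence
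\[
\M\geq\ell+R_\bt(\ell)-C\ell\eps^2|\log\eps|^2\,.
\]

\emph{Urban planning with $b\leq b_0:=1/\Lambda$.} Take $(h,V)=(h_b,V_b)$, $\theta_0=0$, $\eta=\Lambda\omega$, and
\[
W(m,r)=\eps t_*\big(x\hat r+Z(x,\hat r)\big)_+\,,\qquad x=bm/\eps\,,\quad\hat r=r/t_*\,.
\]
This function is subadditive in $m$ by Lemma~\ref{lem:v}(c). It obeys the lower bound required for \eqref{eq:alt}, since $P(x)\leq(x-1)\hat r+x^3/(3\hat r)$ on $(1,\frac32]$. The conditions on $\tau$ are obvious. Where $W>0$ we claim that
\begin{equation}\label{eq:Wup}
\partial_rW-h\leq\min\{m^3/(24r^2),\,Cm\omega(r)\}\,,\qquad W/r-h\leq Cm\omega(r)\,.
\end{equation}
Note that $m^3/(24r^2)=\eps x^3/(3\hat r^2)$ and $m\omega(r)=\eps x\min\{1,(3/\hat r)^{2/3}\}$. There are three cases.
\begin{itemize}
\item If $x\leq1$, both left-hand sides vanish.
\item If $x>1$ and $\hat r<\sigma(x)$, then $x\leq\frac32$, and both equal $\eps(x-1)\leq\eps\min\{1,x^3/(3\hat r^2)\}$.
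\item If $\hat r\geq\sigma(x)$, the first equals $\eps x^3/(3\hat r^2)$ and the second is at most $\eps\gamma x^{3/2}/\hat r$. Positivity of $W$ implies $x^3/(3\hat r)<\hat r+\gamma x^{3/2}$ and so $1<x^{3/2}<11\hat r$. Both quantities are therefore at most $C\eps x\hat r^{-2/3}$, where $\hat r>\frac1{11}$.
\end{itemize}
This proves \eqref{eq:Wup}. As $\omega(\theta(t))\leq\omega(t)$, condition \eqref{eq:hyp} follows for large $\Lambda$.

The first case of \eqref{eq:alt} is handled as before. In the second case either $\omega(\frac12)=b$, or $\omega(\frac12)\geq\eps^{2/3}$ and $m\geq\eps^{1/3}$. Either way Lemma~\ref{lem:R} and the trivial bound $R_b(m)\leq bm$ give $R_b(m)\leq\kappa\eta(\frac12)m$. Thus \eqref{eq:lower} holds. From $1-t\theta'/\theta\leq(\theta-t)/t\leq3\eta$ we obtain $g(\frac12)\leq3\int_0^{1/2}\eta^2\,\de t$ and $2\theta_1-1\leq3\eta(\frac12)$. With \eqref{eq:omega} and $R_b(\ell)\leq C\ell\omega(\frac12)$ this shows
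\[
\E\geq\ell+R_b(\ell)-C\ell\min\{b^2,\eps\}\,.
\]

\emph{Urban planning with $b>b_0$.} The same bound holds, because $\E$ is monotone in $b$ and Lemma~\ref{lem:R}(b) gives $R_{b_0}\geq R_\infty-C\ell\eps\geq R_b-C\ell\eps$.

\emph{The threshold.} We have $6t_*=(\alpha_*/\alpha)^{3/2}$. If $\alpha\leq\alpha_*-C\eps^{2/3}$, then $6t_*\geq1+\Lambda b$. Hence $\eta=\Lambda b$ is constant, $g=0$, and $\theta_1\leq3t_*$. Because $v(x)\geq3(x-1)$, the right-hand side of \eqref{eq:alt} is at least $bm$ in both cases. Proposition~\ref{prop:cal} gives $\E\geq a\ell$.
\end{proof}

\subsection{Upper bound by merging trees}
As in \cite{Go20}, each pipe of our constructions points at the midpoint of the interval that feeds it.

\begin{definition}[Merging tree]
A \emph{merging tree} of mass $m$ is a finite binary tree of intervals $I$ with midpoints $c_I$, such that the root has length $m$ and each inner node is partitioned by its two children. Each node has a height $t_I$ not exceeding that of its parent, with $t_I=0$ for leaves and $t_I\in(0,\frac12]$ otherwise. The root has slope $0$, and a child $I'$ of $I$ has slope $\xi_{I'}=\xi_I+(c_I-c_{I'})/t_I$. The \emph{pipe} of $I$ carries mass $|I|$ along the line $x_1=c_I+\xi_It$, from height $t_I$ to the height of its parent, or to height $\frac12$ in case of the root.
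\end{definition}

The pipes and their mirror images in $\{t=\frac12\}$ form a transport path $G$. Summing over the pipes present at height $t$, we set $H(t)=\sum h(|I|)$ and $K(t)=\frac12\sum|I|\xi_I^2$. Let $\Delta_I$ and $B_I$ be the values of $\Delta$ and $B$ at the lengths $y,z$ of the children of $I$. Their slopes are $\xi_I+z/(2t_I)$ and $\xi_I-y/(2t_I)$, so
\[
H(t)=h(m)+\sum_{t_I>t}\Delta_I\,,\qquad K(t)=\sum_{t_I>t}\frac{B_I}{8t_I^2}\,.
\]
Using $\sqrt{1+\xi^2}\leq1+\xi^2/2$ we obtain
\begin{equation}\label{eq:treecost}
J(G)-m\leq2\int_0^{1/2}(H+K)\,\de t+\Rem=h(m)+2\sum_{I\text{ inner}}\Big(t_I\Delta_I+\frac{B_I}{8t_I}\Big)+\Rem\,,
\end{equation}
where
\[
\Rem=2\int_0^{1/2}\sum\Big[\big(\tau(|I|)-|I|\big)\big(1+\tfrac12\xi_I^2\big)-h(|I|)\Big]\,\de t\,.
\]
We place such trees side by side over a partition of $[0,\ell]$. If the lengths of the leaves tend to zero while the costs stay bounded, a subsequence of the fluxes converges to a flux from $\mu_0$ to $\mu_1$. Any uniform bound on the total cost is then a bound on $\J$.

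A \emph{dyadic tree} is obtained by repeated halving, with $t_I=T(|I|)$ from Lemma~\ref{lem:split}. For branched transport we allow any number of generations. For urban planning we use the pair $(h_\infty,V_\infty)$ and stop as soon as the lengths are at most $\eps$.

\begin{lemma}[Dyadic trees]\label{lem:dyadic}
Let $cm_*\leq m\leq Cm_*$ and $T(m)\leq\frac12$. For a dyadic tree of mass $m$ the sum in \eqref{eq:treecost} is at most $V(m)$. Moreover, $\Rem\leq Cm\eps^2|\log\eps|^2$ for branched transport and $\Rem\leq Cm\eps$ for urban planning.
\end{lemma}
\begin{proof}
The first claim follows by telescoping the equality in Lemma~\ref{lem:split}. Generation $k$ consists of $2^k$ pipes of mass $m_k=2^{-k}m$. In branched transport they have vertical extent at most $C2^{-k}$ and slope at most $Ck\sqrt\eps$. With $L_k=|\log m_k|\leq C|\log\eps|+k$ we have $m_k^{-\eps}-1-\eps L_k\leq\eps^2L_k^2m_k^{-\eps}$ and $m_k^{-\eps}\leq C2^{k/2}$. Thus
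\[
\Rem\leq Cm\sum_k2^{-k/2}\eps^2(L_k^2+k^2L_k)\leq Cm\eps^2|\log\eps|^2\,.
\]
In urban planning the vertical extent is at most $C\sqrt{m_k^3/\eps}$ and the squared slope at most $C\eps/m_k$. Since $\tau(m_k)-m_k\leq\eps$ and $m_k>\eps/2$, we get $\Rem\leq Cm\sum_k\eps^{3/2}m_k^{-1/2}\leq Cm\eps$.
\end{proof}

To realize $V_b$ we return to normalized units and unfold \eqref{eq:rec}, making an optimal choice at each step. This writes $v(x)$, for $x>1$, as the total cost of a finite \emph{history} of three kinds of operations.
\begin{itemize}
\item A \emph{nucleation} creates a mass $y\in(1,\frac32]$ at height $\sigma(y)$ and costs $P(y)$.
\item A \emph{growth} raises a mass $y\geq\frac32$ to $y'>y$, reaching mass $r$ at height $r$, and costs $y'^2-y^2$.
\item A \emph{junction} merges an admissible pair $(y,z)$ at height $\sqrt{B(y,z)}$ and costs $2\sqrt{B(y,z)}$.
\end{itemize}
A term $P(y)$ with $y>\frac32$ stands for the nucleation of $\frac32$ followed by growth. By Lemma~\ref{lem:v}(a), the part of the history that produces an intermediate mass $y$ costs exactly $v(y)$. The recursion does not require the heights to be compatible with the order of the operations. The next lemma shows that optimality enforces this.

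\begin{lemma}[Optimal histories]\label{lem:history}\
\begin{enumerate}
\item[(a)] Each operation ends no higher than the following one begins.
\item[(b)] Unless the history is a single nucleation, all nucleations and growths take place at heights at most $C$, and a junction of $(y,z)$ takes place at height at most $C\min\{y,z\}^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After a nucleation this holds by admissibility or by $\sigma(\frac32)=\frac32$. For a growth followed by a junction it holds since $y\leq\sqrt{B(y,z)}$. Consider then a junction of $y\leq z$ at height $t_1=\sqrt{B(y,z)}$.

Suppose that it is followed by growth and that $t_1>y+z$. Then $yz>y+z$, so $z>2$. Increasing $z$ slightly preserves admissibility. By Lemma~\ref{lem:v}(a) it changes the bracket in \eqref{eq:rec} at a rate of at most $2z+y(y+2z)/t_1-2(y+z)<0$. This contradicts optimality.

Suppose instead that it is followed by a junction with a mass $z'$ at height $t_2<t_1$. Then $yz>z'(y+z+z')>y+z$, so again $z>2$. Apply \eqref{eq:merge} to $(z,z')$ at height $t_2$ and to $(y,z+z')$ at height $t_1$. Since $B(z,z')+B(y,z+z')=t_1^2+t_2^2$, we find
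\[
v(y+z+z')\leq v(y)+v(z)+v(z')+2t_1+2t_2-\big(t_2^2-B(z,z')\big)\Big(\frac1{t_2}-\frac1{t_1}\Big)\,.
\]
As $B(z,z')<B(y+z,z')=t_2^2$, this contradicts optimality as well.

(b) We first show that
\begin{equation}\label{eq:scale}
v(\lambda z)\leq\big(1+C(\lambda-1)\big)v(z)\qquad\text{for }z\geq2\text{ and }1\leq\lambda\leq2\,.
\end{equation}
Multiply all masses in the unfolded recursion for $v(z)$ by $\lambda$. Admissible pairs stay admissible. Every term grows by a factor of at most $1+C(\lambda-1)$, except possibly the terms $P(y)$ with $y<\frac32$. By \eqref{eq:P} such a term grows by at most $6(\lambda-1)\sigma(y)$, and $\sigma(y)$ is bounded by the cost of the following junction. This proves \eqref{eq:scale}.

For a junction of $y\leq z$ with $z\geq2$, \eqref{eq:scale} and Lemma~\ref{lem:v}(b) give
\[
2z\sqrt y\leq2\sqrt{B(y,z)}\leq v(y+z)-v(z)\leq Cy\sqrt z\,.
\]
Hence $z\leq Cy$, which is trivial if $z<2$. This bounds the heights of junctions and, by (a), those of nucleations. A growth starts either from $\frac32$ or, by (a), from a junction with $yz\leq y+z$ and thus $y\leq2$. Its initial mass $y_0$ is therefore bounded. So is its final mass $y'$, because $y'^2-y_0^2\leq v(y')\leq\gamma y'^{3/2}$.
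\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:bt} and \ref{thm:up}]
\emph{Dyadic regimes.} Let $N$ equal masses $m$ be optimal for $R_\bt(\ell)$ or $R_\infty(\ell)$. By Lemma~\ref{lem:split},
\[
0\leq2F(\tfrac m2)-F(m)=\Delta(\tfrac m2,\tfrac m2)\big(1-4T(m)\big)\,,
\]
so $T(m)\leq\frac14$. Lemma~\ref{lem:dyadic}, with the number of generations tending to infinity, gives
\[
\M\leq\ell+R_\bt(\ell)+C\ell\eps^2|\log\eps|^2\,.
\]
In urban planning we collect the mass of each leaf at its midpoint by moving it horizontally, and we distribute it in the same way at the top. This costs at most $2\ell\tau(\eps)\leq4\ell\eps$. Hence $\E\leq\ell+R_\infty(\ell)+C\ell\eps$. By Lemma~\ref{lem:R}(b) this is the upper bound in Theorem~\ref{thm:up}(a) for $b\geq1$.

\emph{Urban planning with $b\leq1$.} Take an optimal partition for $R_b(\ell)$. Masses $m\leq\eps/b$ are moved vertically and diffusely, at cost $m+F_b(m)$. For any other mass consider the history of $x=bm/\eps$, and let $\hat t$ be its final normalized height. Recall that $F_b(m)=\eps(\min\{x,1\}+2t_*v(x))$. We can refine the partition by undoing the last operation. This changes $\sum_iF_b(m_i)$ by at most
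\[
\eps(1-4t_*\hat t)\,,\qquad\eps(x-1)(1-4t_*\hat t)\,,\qquad\eps d(1-4t_*\hat t+2t_*d)
\]
for a junction, a nucleation, and the last portion $d$ of a growth, respectively. Optimality implies $t_*\hat t\leq\frac14$, so the history fits below the midline.

We turn the history into a merging tree with arbitrarily small leaves, still in normalized units. A junction becomes a single node. A nucleation of $y$ becomes a tree of small leaves whose inner nodes all have height $\sigma(y)$; for these nodes $\sum\Delta_I=y-1$ and $\sum B_I\leq y^3/3$. A growth becomes a sequence of nodes which attach leaves of small mass $d$. The node that produces mass $r$ is placed at height $r$ and costs $dr+(r-d)d=r^2-(r-d)^2$. By Lemma~\ref{lem:history}(a) this is a merging tree, and the sum in \eqref{eq:treecost} is at most $V_b(m)$. At each height we have $\sum B_I/t_I^2\leq\sum\Delta_I$, and therefore $K\leq H$.

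In the original units, $\Rem=2\int_0^{1/2}S\,\de t$ with $S=\frac12\sum h_b(|I|)\xi_I^2$. We claim that $S\leq Cm\omega^2$. Above the last inner node $S=0$. Below it, Lemma~\ref{lem:history}(b) shows that every pipe at height $t$ satisfies $h_b(|I|)\leq C|I|\omega(t)$, so that $S\leq C\omega K\leq C\omega H\leq Cm\omega^2$. In the excluded case of a single nucleation we have directly $S\leq bK\leq mb^2/\sigma(x)^2\leq m\omega^2$ for $t\leq t_*\sigma(x)$. Now \eqref{eq:treecost} and \eqref{eq:omega} give
\[
\E\leq\ell+R_b(\ell)+C\ell\min\{b^2,\eps\}\,.
\]

\emph{The threshold.} Vertical transport shows that $\E\leq a\ell$. If $\alpha\geq\alpha_*+C\eps^{2/3}$, then $6t_*(1+b)<1$. Nucleate a single mass $m=3\eps/(2b)\leq\ell$ and move the rest vertically. Since $S\leq bK$, the mass $m$ is transported at cost at most
\[
m+\eps+2(1+b)V_b(m)=m+\eps+3(1+b)\eps t_*<m+\tfrac32\eps=am\,.
\]

This completes the proof of Theorem~\ref{thm:up}(a) and (d). The remaining assertions of both theorems follow from Lemma~\ref{lem:R}.
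\end{proof}

\subsection{A competitor for the lifted problem}
In the lifted problem a pipe is represented by the indicator function of the interval it carries. If two pipes with overlapping intervals are superposed, only the sum of the two indicators is seen. They can thus be exchanged at no cost for pipes carrying the union and the intersection. We create such overlaps by averaging an optimal tree over all horizontal translations.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use $(h_\bt,V_\bt)$ for branched transport and $(h_\infty,V_\infty)$ for urban planning. All dyadic trees are stopped as soon as their leaves have length at most $\eps^3$ in the first case and $\eps$ in the second.

\emph{Step 1: an exchange of intervals.} Start from the dyadic tree of mass $m_*$. Let $t_0=T(m_*)<\frac14$ and $\Delta_0=\Delta(\frac{m_*}2,\frac{m_*}2)$. To a pipe $p$ with mass $m_p$ and slope $\xi_p$ we associate the interval $Y_p(t)=\xi_pt+(-\frac{m_p}2,\frac{m_p}2)$ of the horizontal displacements of its particles. Summing over the pipes present at height $t$, we obtain a probability density
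\[
\zeta(\cdot,t)=\frac1{m_*}\sum_p\one_{Y_p(t)}\,.
\]
It is continuous in $t$ with values in $L^1(\R)$, since at each inner node the intervals of the children partition that of the parent.

Let $r=\delta t_0$, where $\delta=\frac12$ for branched transport and $\delta=\frac25$ for urban planning. Then $T(m_*/2)\leq r$, so just above height $r$ there are two pipes. Their intervals $Y_p(r)$ have length $m_*/2$ and midpoints $\pm\delta m_*/4$. The union and the intersection of these intervals are centred at zero and have lengths $m_\pm=(1\pm\delta)m_*/2$. Below height $r$ we replace all pipes by those of two dyadic trees with masses $m_\pm$ and vertical roots. In the larger tree we lower the top node from $T(m_+)$ to $r$. This is consistent because $T(m_+/2)$ and $T(m_-)$ are at most $r$. The new family of pipes is no longer a network, but its density $\zeta$ is still continuous in $t$.

\emph{Step 2: the gain.} By Lemma~\ref{lem:split}, the pipes above height $r$ contribute
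\[
(\tfrac12-r)h(m_*)+2\Delta_0(t_0-r)=\tfrac12F(m_*)-2rh(\tfrac{m_*}2)-2V(\tfrac{m_*}2)-r\Delta_0
\]
to $\int(H+K)\,\de t$. Lowering the top node costs $\Delta(\frac{m_+}2,\frac{m_+}2)(T(m_+)-r)^2/r$. For the new family we therefore have $\int_0^{1/2}(H+K)\,\de t\leq\frac12F(m_*)-\Gamma$, where
\begin{multline*}
\Gamma=r\Delta_0+r\big[2h(\tfrac{m_*}2)-h(m_+)-h(m_-)\big]-\big[V(m_+)+V(m_-)-2V(\tfrac{m_*}2)\big]\\
-\Delta(\tfrac{m_+}2,\tfrac{m_+}2)\frac{(T(m_+)-r)^2}r\,.
\end{multline*}
For urban planning $V(m_*/2)=(1+\sqrt2)\Delta_0t_0$, and
\[
\frac\Gamma{\Delta_0t_0}=0.4-(1+\sqrt2)\big(1.4^{3/2}+0.6^{3/2}-2\big)-\frac{(0.7^{3/2}-0.4)^2}{0.4}>0.4-0.293-0.087=0.02\,.
\]
For branched transport $V(m_*/2)=\Delta_0t_0$, and
\[
\frac\Gamma{\Delta_0t_0}=\frac12+\frac12\Big(\frac34\log_23-1\Big)-\frac12-\frac3{32}=\frac{12\log_23-19}{32}\,,
\]
which is positive since $3^{12}>2^{19}$. Thus $\Gamma/m_*$ is at least $c\eps^{2/3}$ for urban planning and at least $c\eps$ for branched transport. Masses, slopes, and heights obey the same bounds as in the proof of Lemma~\ref{lem:dyadic}, so the estimates for $\Rem$ remain valid. As in \eqref{eq:treecost},
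\begin{equation}\label{eq:X}
X:=2\int_0^{1/2}\sum_p\Big(\tau(m_p)\sqrt{1+\xi_p^2}-m_p\Big)\,\de t\leq F(m_*)-2\Gamma+\Rem\leq F(m_*)-\Gamma\,.
\end{equation}

\emph{Step 3: the lifted function.} Extend $\zeta$ by $\zeta(\cdot,1-t)=\zeta(\cdot,t)$, and define
\[
\chi(x_1,t,s)=\int_{-\infty}^{x_1-s}\zeta(y,t)\,\de y\quad\text{on }\Omega\times(0,\ell)\,,\qquad\chi=\one_{\{s<\Pi(x_1)\}}\quad\text{elsewhere.}
\]
Then $\chi\in\mathcal C$. Let $\phi\in\mathcal K$. As $\chi$ is non-increasing in $s$, the contribution of $\phi_s$ to $\int\phi\cdot\de D\chi$ is non-positive. Only $s\in(0,\ell)$ matters for $\phi_x$. For these $s$, for $0<t<\frac12$, and for almost all $x_1\in\R$ we have
\[
\chi(x_1,t,s)=\frac1{m_*}\sum_p\int_\R\one_{I_{p,z}}(s)\,\one_{\{x_1>\Pi(z+\xi_pt)\}}\,\de z\,,\qquad I_{p,z}=\big(z-\tfrac{m_p}2,z+\tfrac{m_p}2\big)\cap(0,\ell)\,.
\]
This formula includes the jumps on the lateral sides of $\Omega$. By the continuity of $\zeta$, the measure $D\chi$ does not charge any of the planes $\{t=\mathrm{const}\}$ with $0<t<1$. The curves $t\mapsto\Pi(z+\xi_pt)$ have slope at most $|\xi_p|$. By the constraint on $\phi_x$, the strip $0<t<1$ hence contributes at most
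\[
\frac2{m_*}\int_0^{1/2}\sum_p\sqrt{1+\xi_p^2}\int_\R\tau(|I_{p,z}|)\,\de z\,\de t\,.
\]
Since $\tau(m)-m$ is non-decreasing on $[0,m_*]$, the inner integral is at most $\ell m_p+(\ell+m_*)(\tau(m_p)-m_p)$. The whole expression is thus at most $\ell+(\ell+m_*)X/m_*$.

The jump of $\chi$ across $t=0$ is $\int\zeta(y,0)(\one_{\{s<x_1-y\}}-\one_{\{s<x_1\}})\,\de y$ for $x_1,s\in(0,\ell)$. As a function of $s$ this is an average of signed indicators of intervals no longer than the leaves. The same holds at $t=1$. The two jumps together contribute at most $2\ell\tau(\eps)$ for urban planning and $2\ell\tau(\eps^3)$ for branched transport. Both quantities are less than $\ell\Gamma/(2m_*)$. With \eqref{eq:X} we arrive at
\[
\J_\conv\leq\ell+\ell\,\frac{F(m_*)}{m_*}+F(m_*)-\frac{\ell\,\Gamma}{2m_*}\,.
\]

\emph{Step 4: comparison.} We have $R(\ell)\geq\ell F(m_*)/m_*$. Theorems \ref{thm:bt} and \ref{thm:up}(c) therefore give
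\begin{align*}
\M-\M_\conv&\geq c\ell\eps-C\eps^{3/2}|\log\eps|-C\ell\eps^2|\log\eps|^2\,,\\
\E-\E_\conv&\geq c\ell\eps^{2/3}-C\eps-C\ell\eps(1+b^{-1/2})\,.
\end{align*}
Under the hypotheses of the theorem the first term dominates in each line.
\end{proof}

\section{Discussion}\label{sec:discussion}
For branched transport, and for urban planning with $a-1\gg\eps^{2/3}$, a row of equal dyadic trees attains the minimal cost up to the errors in Theorems \ref{thm:bt} and \ref{thm:up}. When there are many trees, their spacing is asymptotically $\sqrt{\eps/(2\log2)}$ and $(2\sqrt2-2)^{2/3}\eps^{1/3}$, respectively. These are statements about the cost. We have not proved that every minimizer is geometrically close to such a row, although the strictness in \eqref{eq:elem} suggests it.

Theorem~\ref{thm:gap} shows that in these regimes no field in $\mathcal K$ can certify the optimality of a network, however the lifted problem is solved. The gap that we exhibit is small, and we have not tried to maximize it. The exact asymptotics of $\J_\conv$ remain open.

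The reduction to forests works in any dimension. The matching of the two bounds, however, uses that the sets of least variance on a line are intervals and that two adjacent intervals form an interval again. Balls in higher dimensions lack this property, so finding the optimal patterns behind the higher-dimensional scaling laws of \cite{BW17} is likely to require further ideas.

\end{document}
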